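# The Threshold and the Size of Braess's Paradox in Random Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each edge of $G(n,p)$ is given an independent latency function $ax+b$, where $a$ is bounded away from $0$ and $\infty$, and $\mathbb P(b\le x)\sim c_0x^\alpha$ as $x\downarrow0$. Traffic is routed selfishly between two fixed vertices. We consider the largest factor, over all traffic rates, by which deleting edges can reduce the equilibrium latency. This factor tends to $1$ if $np=o((\log n)^\alpha)$, and stays away from $1$ if $np$ is at least of order $(\log n)^\alpha$. We find the latency of the graph and, when $p\to0$, that of its best subgraph, to first order and uniformly in the traffic rate. When $b$ is uniform and $np/\log n\to\infty$, the factor converges to $\sqrt{8/(4+\pi)}$.

## 1. Introduction

In this paper we determine for which densities Braess's paradox (Braess (1968)) occurs in a random graph, and how large it is. Let $G=G(n,p)$, put $d=np$, and fix two vertices $s$ and $t$. An edge $e$ may be used in either direction, and when it carries traffic $x$ its latency is $a_ex+b_e$. All the coefficients are independent. The $a_e$ have a fixed distribution on an interval $[a_-,a_+]\subset(0,\infty)$, and we write $\kappa=\mathbb E(1/a_e)$. The $b_e$ are nonnegative, with a fixed distribution function $F$ such that
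$$F(x)\sim c_0x^\alpha\quad\text{as }x\downarrow0,\tag{1.1}$$
for some $c_0,\alpha>0$. The uniform and exponential distributions have $\alpha=1$.

For a subgraph $H$ of $G$, let $L(H,r)$ be the common latency of the routes in use when traffic of rate $r>0$ travels from $s$ to $t$ in Wardrop equilibrium. It is infinite if $H$ does not connect $s$ to $t$. Put
$$L^*(r)=\min_{H\subset G}L(H,r),\qquad \beta_n=\sup_{r>0}\frac{L(G,r)}{L^*(r)},$$
with $\beta_n=1$ if $G$ does not connect $s$ to $t$. Roughgarden and Tardos (2002) proved a general bound which gives $\beta_n\le4/3$. We write whp for "with probability tending to $1$ as $n\to\infty$".

**Theorem 1.** (i) *If $d/(\log n)^\alpha\to0$, then $\beta_n\to1$ in probability.*

(ii) *If $\liminf d/(\log n)^\alpha>0$, then there is a $\delta>0$ such that $\beta_n\ge1+\delta$ whp.*

This follows from asymptotic formulae for the two latencies. For $d>1$ define $\lambda=\lambda_n$ and $D=D_n$ by
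$$d\,\mathbb Ee^{-\lambda b}=1,\qquad D=\frac{\log n}{\lambda},\tag{1.2}$$
where $b$ has distribution $F$. Call a nonincreasing function $w:[0,\infty)\to[0,\infty)$ *admissible for $M$* if
$$w(x)+w(y)\ge\sqrt{(M-x-y)^+}\quad\text{for all }x,y\ge0.$$
Set
$$Q_0(M)=\mathbb E(M/2-b)^+,\qquad Q_*(M)=\inf\{2\,\mathbb Ew(b)^2:\ w\text{ admissible for }M\}.\tag{1.3}$$
Both functions vanish for $M\le0$ and are increasing bijections of $[0,\infty)$ (see Lemma 6). Denote their inverses by $M_0$ and $M_*$.

**Theorem 2.** *Let $d\to\infty$ and $\varepsilon>0$, and write $r=\kappa d\rho$. Then whp, for all $\rho>0$,*
$$\left|\frac{L(G,r)}{D+M_0(\rho)}-1\right|\le\varepsilon,\qquad L^*(r)\ge(1-\varepsilon)\bigl(D+M_*(\rho)\bigr).\tag{1.4}$$
*If $p\to0$, then whp, for all $\rho>0$,*
$$L^*(r)\le(1+\varepsilon)\bigl(D+M_*(\rho)\bigr).\tag{1.5}$$
*For arbitrary $p$ and any sequence $\rho_n\to0$, (1.5) holds whp for all $\rho\le\rho_n$.*

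Let $R_n$ be the effective resistance between $s$ and $t$ when each edge $e$ has resistance $a_e$.

**Theorem 3.** *Let $d\to d_0\in(1,\infty)$ and $\varepsilon>0$. Then whp either $s$ and $t$ are not connected, or for all $r>0$*
$$(1-\varepsilon)(D+rR_n)\le L^*(r)\le L(G,r)\le(1+\varepsilon)(D+rR_n).$$

**Theorem 4.** *Let $b$ be uniform on $[0,1]$, and let $d/\log n\to\gamma\in[0,\infty]$. Then, in probability,*
$$\beta_n\to\begin{cases}\displaystyle\sup_{\rho>0}\frac{1+\gamma M_0(\rho)}{1+\gamma M_*(\rho)}&\text{if }\gamma<\infty,\\[3mm] \sqrt{8/(4+\pi)}=1.058\ldots&\text{if }\gamma=\infty.\end{cases}$$

**Remark.** The model is due to Valiant and Roughgarden (2010). For $p\ge n^{-1/2+\varepsilon}$ they showed that whp there is a traffic rate at which deleting edges improves the latency by a constant factor. Chung and Young (2010) and Chung, Young and Zhao (2012) extended this to sparser random graphs and to expanders, under hypotheses which make the interior of the network nearly free to cross. For such instances Fotakis, Kaporis, Lianeas and Spirakis (2017) reduced the search for the best subgraph to a network whose interior has zero latency.

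These results leave open whether the paradox persists in all supercritical random graphs with a fixed latency distribution, and what its limiting size is. Theorems 1–4 answer both questions under (1.1), which is a more specific assumption on $F$ than that of Valiant and Roughgarden. We shall also see that $M_0>M_*$ on $(0,\infty)$. Hence in case (ii), with $p\to0$, the paradox occurs at every rate proportional to $d$.

The proofs treat an equilibrium as a nonlinear electrical network. The main step, Proposition 1, gives flows across the graph which have both bounded energy and nearly minimal length. As in Grimmett and Kesten (2001), we grow branching trees until very many edges join their last generations, and we spread the current over these edges. Here the trees are pruned so that every route has length about $D$, the first-passage distance (compare Janson (1999) and Bhamidi, van der Hofstad and Hooghiemstra (2017)). The interior of $G$ therefore acts as a constant delay $D$. The best subgraph divides the neighbours of $s$ and $t$ into groups which are served separately. Such a division, into three groups, was used by Valiant and Roughgarden. We find the optimal division by linear programming duality.

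## 2. Preliminaries

A flow is an antisymmetric function $\theta$ on oriented edges. Its *energy* and *length* are
$$\mathcal E(\theta)=\sum_ea_e\theta(e)^2,\qquad\Lambda(\theta)=\sum_eb_e|\theta(e)|.$$
A unit flow from a probability vector $\mu$ to another one $\mu'$ is a flow with divergence $\mu-\mu'$. Lengths of paths, and the distance $\operatorname{dist}$ in $G$, refer to the $b_e$. A flow of value $r$ from $s$ to $t$ satisfies
$$\mathcal E(\theta)\ge r^2R_n,\qquad\Lambda(\theta)\ge r\operatorname{dist}(s,t).\tag{2.1}$$

We use the standard description of equilibria by potentials (Beckmann, McGuire and Winsten (1956)). An equilibrium of latency $L$ in $H$ is given by a function $\varphi$ with values in $[0,L]$, with $\varphi(s)=0$ and $\varphi(t)=L$, such that
$$f(u,v)=\frac{(\varphi(v)-\varphi(u)-b_{uv})^+}{a_{uv}}\qquad\bigl(uv\in H,\ \varphi(v)\ge\varphi(u)\bigr)$$
defines a flow from $s$ to $t$. One exists for every $L\ge0$, as is seen by minimizing $\sum_e((|\nabla\varphi(e)|-b_e)^+)^2/a_e$. The flow $f$ decomposes into paths along which $\varphi$ increases.

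Two equilibria, of values $r$ and $r'$, satisfy
$$(L-L')(r-r')=\sum_e(\nabla\varphi-\nabla\varphi')(f-f')\ge\mathcal E(f-f').$$
Hence the value is a function $r_H(L)$ of the latency, and
$$r_H(L)>r\ \Rightarrow\ L(H,r)<L,\qquad r_H(L)<r\ \Rightarrow\ L(H,r)>L.\tag{2.2}$$
Summation by parts also gives
$$rL=\mathcal E(f)+\Lambda(f).\tag{2.3}$$
Since $|\nabla\varphi(e)|\le b_e+a_e|f(e)|$, every unit flow $\theta$ in $H$ from $\mu$ to $\mu'$ satisfies
$$\sum_v\mu'(v)\varphi(v)-\sum_u\mu(u)\varphi(u)\le\Lambda(\theta)+\sqrt{\mathcal E(\theta)\mathcal E(f)}.\tag{2.4}$$

**Lemma 1.** *For every unit flow $\theta$ from $s$ to $t$ in $G$ and every $r>0$,*
$$\operatorname{dist}(s,t)+rR_n\le L^*(r)\le L(G,r)\le2\Lambda(\theta)-\operatorname{dist}(s,t)+r\mathcal E(\theta).$$

*Proof.* The first inequality follows from (2.1) and (2.3). For $L=L(G,r)$ the same relations give $\mathcal E(f)\le r(L-\operatorname{dist}(s,t))$. By (2.4),
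$$L\le\Lambda(\theta)+\tfrac12\bigl(r\mathcal E(\theta)+L-\operatorname{dist}(s,t)\bigr),$$
which is the last inequality. $\square$

We need two ways of saying that vertices are well connected.

- A set $W$ is a *$(\Delta,K)$-system* if there are disjoint vertex sets $S_u\ni u$, $u\in W$, such that any distinct $u,v\in W$ are joined by a unit flow inside $S_u\cup S_v$ of length at most $\Delta$ and energy at most $K$.
- Sets $U,V$ are *$(\Delta,\eta)$-linked* if, for all nonempty $U'\subset U$ and $V'\subset V$, there is a unit flow from the uniform distribution on $U'$ to that on $V'$ of length at most $\Delta$ and energy at most $\eta(1/|U'|+1/|V'|)$.

The norm $\|\cdot\|$ is Euclidean.

**Lemma 2.** *Let $\mu,\mu'$ be probability vectors with disjoint supports in a $(\Delta,K)$-system. There is a unit flow from $\mu$ to $\mu'$ of length at most $\Delta$ and energy at most $2K(\|\mu\|^2+\|\mu'\|^2)$. It uses only vertices of the sets $S_u$ with $u$ in one of the supports.*

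*Proof.* Take $\sum_{u,v}\mu(u)\mu'(v)\theta_{uv}$, where $\theta_{uv}$ are the given flows. By convexity, the edges inside $S_u$ contribute at most $K\mu(u)^2$ to the energy, and those inside $S_v$ at most $K\mu'(v)^2$. The edges between $S_u$ and $S_v$ contribute at most $K\mu(u)^2\mu'(v)^2$. $\square$

Given $H$ and $L$, let $U$ be the set of $u\ne t$ with $su\in H$ and $b_{su}\le L$. Let $V$ be the set of $v\ne s$ with $vt\in H$ and $b_{vt}\le L$. Apart from a possible edge $st$, no other edges at $s$ or $t$ carry flow. No edge carries more than $L/a_-$. Put
$$\Phi_U(z)=\sum_{u\in U}\frac{(z-b_{su})^+}{a_{su}},\qquad\Phi_V(z)=\sum_{v\in V}\frac{(z-b_{vt})^+}{a_{vt}}.$$
In the next two lemmas, $\Delta^-\ge0$ is a lower bound for the lengths of all paths from $U$ to $V$ in $H-\{s,t\}$. Trivial paths are included, so $\Delta^-=0$ if $U$ meets $V$.

**Lemma 3.** *Suppose that $|U|,|V|\le N$, where $N\ge1$, and that $U,V$ are $(\Delta,\eta)$-linked in $H$. Let $m\ge1$ be an integer, and put*
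$$\Delta^+=\Delta+2L\sqrt{\eta N/(ma_-)},\qquad y_+=\tfrac12(L+\Delta^+)-\Delta^-.$$
*Then for every real $y$*
$$r_H(L)\ge\min\{\Phi_U(y),\Phi_V(L-\Delta^+-y)\}-mL/a_-,\tag{2.5}$$
$$r_H(L)\le\max\{\Phi_U(y_+),\Phi_V(y_+)\}+mL/a_-.\tag{2.6}$$

*Proof.* In (2.5) we may assume that both arguments are positive, and hence at most $L$. Both bounds are then trivial if $|U|<m$ or $|V|<m$.

Otherwise let $z$ be the $m$th smallest value of $\varphi$ on $U$, and $z'$ the $m$th largest value on $V$. By (2.3), $\mathcal E(f)\le2NL^2/a_-$. Apply (2.4) to the $m$ lowest vertices of $U$ and the $m$ highest vertices of $V$. This gives
$$z'-z\le\Delta^+.$$
Thus either $z\ge y$ or $L-z'\ge L-\Delta^+-y$. In the first case all but at most $m-1$ vertices $u\in U$ have $\varphi(u)\ge y$, and (2.5) follows by summing the flow out of $s$. In the second case we sum the flow into $t$.

For (2.6), decompose $f$ into paths. The edge $st$ and the paths ending with an edge $vt$ with $\varphi(v)>z'$ carry at most $mL/a_-$ in total. Every other path begins with an edge $su$ with $\varphi(u)\le z'-\Delta^-$. Therefore
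$$r_H(L)\le\Phi_U(z'-\Delta^-)+mL/a_-.$$
In the same way $r_H(L)\le\Phi_V(L-z-\Delta^-)+mL/a_-$. The two arguments add up to at most $2y_+$, so one of them is at most $y_+$. $\square$

**Lemma 4.** *If $w$ is admissible for $L-\Delta^-$, then*
$$r_H(L)\le\sum_{u\in U}\frac{w(b_{su})^2}{a_{su}}+\sum_{v\in V}\frac{w(b_{vt})^2}{a_{vt}}+\frac L{a_-}.$$

*Proof.* Consider a path of the decomposition, other than the edge $st$, with first edge $su$ and last edge $vt$. Put $X=a_{su}f(s,u)$ and $Y=a_{vt}f(v,t)$. Then
$$X+Y\le L-\Delta^--b_{su}-b_{vt}\le\bigl(w(b_{su})+w(b_{vt})\bigr)^2\le(X+Y)\left(\frac{w(b_{su})^2}X+\frac{w(b_{vt})^2}Y\right).$$
So the last bracket is at least $1$. Multiply this inequality by the flow on the path, and sum over the paths. $\square$

The next lemma will show that this bound can nearly be attained.

**Lemma 5.** *Let $U$ and $V$ be sets of neighbours of $s$ and $t$ respectively. Let $M>0$, let $\ell\ge1$ be an integer, and put $h=M/\ell$. There are disjoint sets $U_0,\dots,U_\ell\subset U$, disjoint sets $V_0,\dots,V_\ell\subset V$, and nonincreasing functions $g,g':[0,\infty)\to[0,M+h]$ which vanish beyond $M+h$, such that $\mathbb Eg(b)+\mathbb Eg'(b)\ge Q_*(M)$ and*
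$$\sum_{k=0}^\ell\min\{\Phi_{U_k}(kh),\Phi_{V_k}(M+h-kh)\}\ge\sum_{u\in U}\frac{g(b_{su})}{a_{su}}+\sum_{v\in V}\frac{g'(b_{vt})}{a_{vt}}-\frac{2(\ell+1)(M+h)}{a_-}.\tag{2.7}$$

*Proof.* First allow each vertex to be divided among the classes $0,\dots,\ell$ according to a probability vector. Let $A_k$ and $B_k$ be the corresponding fractional versions of $\Phi_{U_k}(kh)$ and $\Phi_{V_k}(M+h-kh)$. They are linear in the fractions. By the minimax theorem there is a vector $\pi\in[0,1]^{\ell+1}$ with
$$\max\sum_k\min\{A_k,B_k\}=\max\sum_k\bigl(\pi_kA_k+(1-\pi_k)B_k\bigr).$$
The right side equals $\sum_Ug(b_{su})/a_{su}+\sum_Vg'(b_{vt})/a_{vt}$, where
$$g(x)=\max_k\pi_k(kh-x)^+,\qquad g'(y)=\max_k(1-\pi_k)(M+h-kh-y)^+.$$
Fix the values of all $A_k,B_k$ at a maximizer of the left side, and take an extreme point among the fractional assignments with these values. It has at most $|U|+|V|+2(\ell+1)$ nonzero coordinates, so at most $2(\ell+1)$ vertices are divided. Discarding these vertices gives (2.7).

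Now let $x+y<M$ and $x<z<M-y$. Choosing $k$ with $z\le kh\le z+h$, we find that
$$\frac{g(x)}{z-x}+\frac{g'(y)}{M-y-z}\ge1.$$
The infimum of the left side over $z$ is $(\sqrt{g(x)}+\sqrt{g'(y)})^2/(M-x-y)$. Hence $w=\frac12(\sqrt g+\sqrt{g'})$ is admissible for $M$. Since $2w^2\le g+g'$, the lemma follows. $\square$

**Lemma 6.** *For $Q=Q_0$ and $Q=Q_*$, the function $Q$ is continuous and $Q(M)/M$ is nondecreasing. For $M>0$,*
$$\tfrac14MF(M/4)\le Q_0(M)<Q_*(M)\le M/2.\tag{2.8}$$
*Both $M_0(\rho)$ and $M_*(\rho)$ are asymptotic to $2\rho$ as $\rho\to\infty$. There are $\delta_0,\rho_0>0$ such that $M_0(\rho)\ge(1+\delta_0)M_*(\rho)$ for $\rho\le\rho_0$.*

*Proof.* The assertions about $Q_0$ alone are immediate, and $Q_0(M)/M\to1/2$ as $M\to\infty$. If $w$ is admissible for $M$, then $w+\frac12\sqrt h$ is admissible for $M+h$, and $\sqrt c\,w$ is admissible for $cM$ when $0<c\le1$. This gives the continuity and monotonicity statements for $Q_*$. The constant $\frac12\sqrt M$ is admissible, so $Q_*(M)\le M/2$.

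Taking $x=y$ shows that every admissible $w$ dominates $w_0(x)=\frac12\sqrt{(M-2x)^+}$. Consequently
$$2\,\mathbb Ew(b)^2\ge Q_0(M)+2\,\mathbb E(w(b)-w_0(b))^2.\tag{2.9}$$
Choose $x_1<x_2<M/2$ in the support of $F$. By strict concavity, $w_0(x_1)+w_0(x_2)<\sqrt{M-x_1-x_2}$. Hence there are a constant $c>0$ and neighbourhoods of $x_1$ and $x_2$ such that every admissible $w$ is at least $w_0+c$ throughout one of them. This proves (2.8), and with it the asymptotics as $\rho\to\infty$.

Finally, $w(M/10)+w(3M/5)\ge\sqrt{0.3M}>0.54\sqrt M$. So $w-w_0\ge0.02\sqrt M$ throughout $[0,M/10]$ or throughout $(M/2,3M/5]$. For small $M$, (1.1) shows that both intervals have probability at least a constant times $F(M)$. By (2.9) there is a $\delta_0\in(0,1)$ such that, for small $M$,
$$Q_*(M)\ge Q_0(M)+\delta_0MF(M)\ge Q_0((1+\delta_0)M).\qquad\square$$

## 3. Proofs of Theorems 1, 2 and 3

Until the proof of Theorem 1 we assume that $d\to d_0\in(1,\infty]$. Positive constants $c,C$ may change from line to line.

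By (1.1), $F(x)\asymp\min\{1,x^\alpha\}$, and $\mathbb Ee^{-yb}\sim c_0\Gamma(1+\alpha)y^{-\alpha}$ as $y\to\infty$. If $d_0=\infty$, it follows that
$$\lambda\sim(c_0\Gamma(1+\alpha)d)^{1/\alpha},\qquad dF(\varepsilon D)\asymp\min\{d,(\log n)^\alpha\}\quad\text{for fixed }\varepsilon>0.\tag{3.1}$$
If $d_0<\infty$, then $\lambda$ tends to a limit $\lambda_0\in(0,\infty)$.

Let $\nu_n$ be $d$ times the distribution of $\lambda b$. It converges vaguely, together with its Laplace transform, to a measure $\nu$ with no atom at $0$. If $d_0<\infty$, then $\nu$ is $d_0$ times the distribution of $\lambda_0b$. Otherwise $\nu[0,x]=x^\alpha/\Gamma(1+\alpha)$. In both cases $\int e^{-yx}\nu(dx)$ is finite and strictly decreasing for $y>0$, and equals $1$ at $y=1$.

**Lemma 7.** *For $0<\varepsilon<1$ and fixed distinct vertices $u,v$,*
$$\mathbb P\{\operatorname{dist}(u,v)\le(1-\varepsilon)D\}=O(n^{-\varepsilon^2}).$$

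*Proof.* There are at most $n^{k-1}$ possible paths with $k$ edges. By the exponential Markov inequality, the probability is at most
$$n^{-1}e^{(1+\varepsilon)\lambda(1-\varepsilon)D}\sum_{k\ge1}\bigl(d\,\mathbb Ee^{-(1+\varepsilon)\lambda b}\bigr)^k.$$
The factor before the sum is $n^{-\varepsilon^2}$, and the ratio of the series has a limit less than $1$. $\square$

**Proposition 1.** *For each $\varepsilon\in(0,1)$ there are $q>0$ and $K<\infty$ with the following property. Let $G'$ be the subgraph of $G$ induced by a given set of $n-o(n)$ vertices, and let $W$ be a given set of at most $(\log n)^{O(1)}$ of these vertices. On an enlarged probability space, the vertices of $W$ can be marked independently of one another, each with probability $q$, so that whp the marked vertices form a $((1+\varepsilon)D,K)$-system in $G'$.*

*Proof.* We first describe an ideal tree, then embed copies of it in $G'$, and finally join the copies.

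Put $\zeta=\varepsilon/20$. Since $\int e^{-(1-\zeta)x}\nu(dx)>1$, we can choose finitely many disjoint bounded intervals $J_j$, with $\nu$-null boundaries and right endpoints $x_j$, and numbers $0<m_j<\nu(J_j)$, such that
$$\sum_jm_je^{-(1-\zeta)x_j}=1.$$
Consider the branching process in which, independently for each $j$, an individual has a Poisson number with mean $m_j$ of children attached by edges of weight $x_j$.

Let $Y_k$ be the sum of $k$ independent variables, each equal to $x_j$ with probability $m_je^{-(1-\zeta)x_j}$. Put $x^*=(1+\zeta)\mathbb EY_k$. The mean number of individuals in generation $k$ whose ancestral line has weight at most $x^*$ is
$$\omega=\mathbb E\bigl(e^{(1-\zeta)Y_k};\,Y_k\le x^*\bigr).$$
By the law of large numbers we can fix $k$ so large that
$$\omega\ge\tfrac12e^{(1-\zeta)^2\mathbb EY_k}\ge e^{(1-4\zeta)x^*}.\tag{3.2}$$

A *round* consists of running the process for $k$ generations and retaining the individuals just described. Start a new round from each retained individual, and stop after
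$$I=\left\lceil(\tfrac12+\zeta)\log n/\log\omega\right\rceil$$
rounds. The numbers $Z_i$ retained after $i$ rounds form a Galton–Watson process with mean $\omega>1$ and finite variance. Thus $\mathbb EZ_i^2\le C\omega^{2i}$.

Call the $Z=Z_I$ individuals retained last the *tips*, and let $Z(e)$ be the number of tips whose ancestral line uses the edge $e$. Group the edges according to their generation and to the individual from which their round started. This gives
$$\mathbb E\sum_eZ(e)^2\le k\sum_{i<I}\omega^i\,\mathbb EZ_{I-i}^2\le C\omega^{2I}.$$
By the Paley–Zygmund and Markov inequalities there are constants $q>0$ and $K_1$ such that, with probability at least $q$,
$$Z\ge\tfrac12\omega^I\quad\text{and}\quad\sum_eZ(e)^2\le K_1Z^2.\tag{3.3}$$

We now grow independent copies of this tree from the vertices of $W$. Initially only the vertices of $W$ are declared used. To find the children of a vertex, examine the pairs joining it to unused vertices of $G'$. Provided $n-o(n)$ vertices are unused, the numbers of edges found with $\lambda b_e\in J_j$ are within $O(1/n)$, in total variation, of independent Poisson variables with means exceeding $m_j$. Thin these to means $m_j$, and declare the selected children used.

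The expected total size of the ideal trees is $O(|W|\omega^I)=o(n^{3/4})$. So whp there are at most $n^{3/4}$ steps, and all the couplings succeed. The embedded trees then have disjoint vertex sets $S_u$, and an edge of weight $x_j$ has length at most $x_j/\lambda$. Mark $u$ if its ideal tree satisfies (3.3), thinning the marks so that their probability is exactly $q$.

No pair of tips has been examined. Each such pair is therefore an edge with $\lambda b_e\in J_1$ independently, with a probability $p_1\ge m_1/n$. Take two marked roots, with $Z$ and $Z'$ tips. Let $X$ be the number of these edges between their two sets of tips. Its conditional mean is
$$\bar X=ZZ'p_1\ge cn^{2\zeta}.$$
Each of the $X$ edges determines a route between the roots. Let $X(e)$ be the number of routes using a tree edge $e$. It is binomial, with mean $\bar X(e)=\bar XZ(e)/Z$ in the first tree, and similarly in the second. By Chernoff's bounds, whp
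$$X\ge\bar X/2,\qquad X(e)\le2\bar X(e)+(\log n)^2$$
for all marked pairs and all $e$. Multiplying the last inequality by $X(e)$, and using $2X(e)\bar X(e)\le\frac12X(e)^2+2\bar X(e)^2$, we obtain
$$X(e)^2\le4\bar X(e)^2+2X(e)(\log n)^2.$$

Send flow $1/X$ along each route. Since $\sum_eX(e)=2kIX$, (3.3) shows that the energy is at most
$$a_+\left(32K_1+\frac{4kI(\log n)^2+1}{X}\right)\le33a_+K_1=:K.$$
By (3.2), each route has length at most
$$\frac{2Ix^*+x_1}\lambda\le\frac1\lambda\left(\frac{1+2\zeta}{1-4\zeta}\log n+O(1)\right)\le(1+\varepsilon)D.\qquad\square$$

For bounded $d$ we must lead the current from $s$ and $t$ to the marked vertices without wasting energy. Let $T$ be a Galton–Watson tree with Poisson offspring distribution of mean $d_0\in(1,\infty)$, whose edges have independent coefficients $a_e,b_e$ as above. Let $R_j(T)$ be the resistance between the root and generation $j$, and let $R(T)$ be its increasing limit. By Lemma 2 of Grimmett and Kesten (2001), $R(T)<\infty$ almost surely on the event that $T$ is infinite.

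**Lemma 8.** *Let $q>0$ and $0<\delta<1$. For all large $j$ the following holds. Mark the vertices of generation $j$ independently with probability $q$. Given that $T$ is infinite, with probability at least $1-\delta$ there is a unit flow from the root to a probability vector $\mu$ on the marked vertices, with energy at most $(1+\delta)R_j(T)$ and with $\|\mu\|^2\le\delta R_j(T)$.*

*Proof.* The generation sizes tend to infinity on survival. We can therefore fix $i$ so that, if generation $i$ of a surviving tree is marked, some vertex receives a mark with probability at least $1-\delta^2/16$. Write $j=k+i$.

Let $A_k$ be the set of vertices of generation $k$ with infinitely many descendants. Let $\theta_k$ be the unit current flow from the root to $A_k$, and $\mu_k$ its exit distribution. The current flow to a sufficiently late generation passes through $A_k$, so
$$R_{k-1}(T)+a_-\|\mu_k\|^2\le\mathcal E(\theta_k)\le R(T).$$
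Hence $\|\mu_k\|\to0$ almost surely on survival.

Condition on the first $k$ generations, their resistances, and $A_k$. The subtrees at the vertices of $A_k$ are then copies of $T$ conditioned to survive. By Markov's inequality, with probability at least $1-\delta/2$ the vertices of $A_k$ without a marked descendant have $\mu_k$-mass at most $\delta/8$. Remove the flow to these vertices, prolong the flow at each remaining vertex along a path to a marked descendant, and normalize. The resulting flow has energy at most
$$(1-\delta/8)^{-2}\bigl(R(T)+ia_+\|\mu_k\|^2\bigr),$$
and its exit distribution satisfies $\|\mu\|\le(1-\delta/8)^{-1}\|\mu_k\|$. Since $R_j(T)\to R(T)\in(0,\infty)$, it suffices to take $k$ large. $\square$

*Proof of Theorem 3.* Fix $\varepsilon\in(0,1)$, and take $q,K$ from Proposition 1. Then choose $\delta$ small and $j$ large. Reveal the edges incident to the vertices fewer than $j$ steps from $s$ or $t$. Whp the revealed graphs are disjoint, and they can be coupled with the first $j$ generations of independent copies $T,T'$ of the tree above (Grimmett and Kesten (2001), Lemma 7). Shortcircuiting all vertices at least $j$ steps from both $s$ and $t$ gives
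$$R_n\ge R_j(T)+R_j(T').$$
If either tree dies before generation $j$, then $s$ and $t$ are not connected. The probability that one of the trees is finite but reaches generation $j$ is at most $\delta$ for large $j$. We may thus suppose that both are infinite.

Apply Proposition 1 to the unrevealed graph, with $W$ the union of the two $j$th generations. Use Lemma 8 in each tree, and join the two exit distributions by Lemma 2. Except with probability $O(\delta)+o(1)$, this yields a unit flow $\theta$ from $s$ to $t$ with
$$\mathcal E(\theta)\le(1+\delta+2K\delta)R_n,\qquad\Lambda(\theta)\le(1+2\varepsilon)D.$$
For the second bound we used that the lengths in the first $j$ generations are bounded in probability, while $D\to\infty$. Lemma 7 gives $\operatorname{dist}(s,t)\ge(1-\varepsilon)D$ whp. The theorem follows from Lemma 1, since $\delta$ and $\varepsilon$ may be taken arbitrarily small. $\square$

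We turn to the case $d\to\infty$. Let $U(L)$ and $V(L)$ be the sets $U,V$ of Section 2 for $H=G$, and put
$$N(L)=dF(L).$$
By (3.1), $N(L)\to\infty$ uniformly for $L\ge D/2$.

**Lemma 9.** *Let $d\to\infty$ and $0<\delta<1$. Whp the following hold for all $L\ge D/2$.*

(a) *For every nonincreasing $g:[0,\infty)\to[0,L]$ which vanishes beyond $L$,*
$$\Bigl|\sum_{u\in U(L)}\frac{g(b_{su})}{a_{su}}-\kappa d\,\mathbb Eg(b)\Bigr|\le\delta LN(L),$$
*and similarly for $V(L)$.*

(b) *$|U(L)|,|V(L)|\le2N(L)$.*

(c) *If $pF(L)\le\delta$, then $|U(L)\cap V(L)|\le2\delta N(L)$.*

*Proof.* Use independent uniform variables $\xi_u$ on $[0,1]$ such that $su$ is an edge with $b_{su}\le x$ exactly when $n\xi_u\le N(x)$. Use variables $\xi'_u$ in the same way at $t$. For $0\le y\le n$, the nondecreasing process
$$B(y)=\sum_ua_{su}^{-1}\mathbf 1\{n\xi_u\le y\}$$
has mean $(1-2/n)\kappa y$ and variance $O(y)$. Apply Chebyshev's inequality along a geometric progression with ratio close to $1$, starting at $y_0=N(D/2)$. The failure probabilities add up to $O(1/y_0)$. By monotonicity,
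$$\sup_y\frac{|B(y)-\kappa y|}{\max\{y,y_0\}}\to0\quad\text{in probability}.$$
Integration over the level sets of $g$ gives (a). For (b) and (c), replace $a_{su}^{-1}$ by $1$ and by $\mathbf 1\{\xi'_u\le\delta\}$ respectively. $\square$

**Lemma 10.** *Let $d\to\infty$, and fix $0<\delta<1$ and an integer $\ell$. Whp the following hold in $G-\{s,t\}$ for all $L\ge D/2$.*

(a) *Every path from $U(L)$ to $V(L)$ has length at least $D-\delta L$.*

(b) *$U(L)$ and $V(L)$ are $(D+\delta L,\delta)$-linked.*

(c) *Suppose that $pF(L)\le1/8$, and that the $2\ell+2$ sets $U_0,\dots,U_\ell\subset U(L)$ and $V_0,\dots,V_\ell\subset V(L)$ are pairwise disjoint. Then there are vertex-disjoint subgraphs $G_0,\dots,G_\ell$ such that $G_k$ contains $U_k\cup V_k$, and $U_k,V_k$ are $(D+\delta L,\delta)$-linked in $G_k$.*

*Proof.* Put $A=2+2\alpha$. Call $L$ *small* if $N(L)\le(\log n)^A$, and *large* otherwise. We condition on the edges at $s$ and $t$, which are independent of $G-\{s,t\}$.

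*Small $L$.* Let $\bar U$ and $\bar V$ be the unions of $U(L)$ and $V(L)$ over all small $L$. Whp they are disjoint, and each has at most $2\min\{d,(\log n)^A\}$ elements. Part (a) follows from Lemma 7, with $\varepsilon=\delta/2$, and a union bound.

Next put $\varepsilon=\delta/6$ and $m=\lfloor N(\varepsilon D)/2\rfloor$. By (3.1),
$$m\to\infty,\qquad m=O((\log n)^\alpha),\qquad\log|\bar U\cup\bar V|=o(m).$$
For each $u\in\bar U\cup\bar V$ in turn, select $m$ new vertices outside $\bar U\cup\bar V$ which are joined to $u$ by edges of length at most $\varepsilon D$. Apply Proposition 1 to the selected vertices, in the graph from which $\bar U\cup\bar V$ has also been removed.

For a given $u$, the probability that the selection fails, or that fewer than $qm/2$ of its selected vertices are marked, is $O(e^{-cm})$. So whp this happens for no $u$. Let $S_u$ consist of $u$ and the sets belonging to its marked vertices. Spread a unit flow from $u$ equally over these marked vertices, and continue it by Lemma 2. This shows that $\bar U\cup\bar V$ is a $((1+3\varepsilon)D,O(1/m))$-system.

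Since $(1+3\varepsilon)D\le D+\delta L$, a second application of Lemma 2 gives (b). It also gives (c), with $G_k$ induced by the union of the $S_u$ for $u\in U_k\cup V_k$.

*Large $L$.* Such $L$ exist only if $d>(\log n)^A$. Put $\tau=((\log n)^2/d)^{1/\alpha}$. Then
$$N(\tau)\asymp(\log n)^2,\qquad D=O(\tau\log n),\qquad L\ge c\tau(\log n)^2.\tag{3.4}$$
In particular $D=o(L)$, and (a) is trivial.

From now on use only edges with $b_e\le\tau$. Let $S$ be a given set of at least $cn$ vertices, and put $\sigma=|S|pF(\tau)\asymp(\log n)^2$. Whp every vertex has between $\sigma/2$ and $2\sigma$ neighbours in $S$, and $O(\sigma)$ neighbours in all.

The Laplacian $\mathcal L$ of the graph on $S$ is a sum of independent positive semidefinite matrices of norm at most $2$. Its mean is $\sigma$ times the identity on the vectors of sum zero. By the matrix Chernoff inequality (Tropp (2012), Theorem 1.1), its least eigenvalue on this space is at least $\sigma/2$, except with probability at most $ne^{-\sigma/16}$.

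Suppose that these events occur, and let $U',V'$ be any nonempty vertex sets. Write $y=1/|U'|+1/|V'|$. Move the uniform distribution on $U'$ into $S$ by dividing the mass of each vertex equally among its neighbours in $S$. Do the same for $V'$. These steps have length at most $\tau$ each, and energy $O(y/\sigma)$. The resulting probability vectors have entries at most $C/|U'|$ and $C/|V'|$. Their difference $\chi$ therefore satisfies $\|\chi\|^2\le Cy$ and $\|\chi\|_1\le2$.

Route $\chi$ by the electrical flow in $S$ with unit resistances. Its energy is at most $2a_+\|\chi\|^2/\sigma$. We bound its length by a standard argument for expanders (see Kelner and Maymounkov (2011)). The matrix $P=\mathrm{Id}-\mathcal L/(4\sigma)$ is doubly stochastic, and has norm at most $7/8$ on the vectors of sum zero. The potential of the flow is $(4\sigma)^{-1}\sum_{i\ge0}P^i\chi$. As degrees in $S$ are at most $2\sigma$, the sum of the absolute currents is at most
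$$\tfrac12\sum_{i\ge0}\|P^i\chi\|_1\le\sum_{i\ge0}\min\{1,\sqrt n\,(7/8)^i\}=O(\log n).$$
The combined flow lies in $S\cup U'\cup V'$. It has energy $O(y/\sigma)$ and, by (3.4), length $O(\tau\log n)=o(L)$.

For (b), take $S$ to be all the vertices other than $s$ and $t$. For (c), note that whp at least $n/2$ of these vertices lie outside every $U(L)\cup V(L)$ with $pF(L)\le1/8$. Divide them into $\ell+1$ nearly equal sets $S_k$, and let $G_k$ be induced by $S_k\cup U_k\cup V_k$. $\square$

*Proof of Theorem 2.* Fix $0<\varepsilon\le1/4$. We show that for a suitable $\delta>0$, whp, for all $L>0$,
$$\kappa d\,Q_0((1-\varepsilon)L-D)\le r_G(L)\le\kappa d\,Q_0((1+\varepsilon)L-D),\tag{3.5}$$
$$\max_Hr_H(L)\le\kappa d\,Q_*((1+\varepsilon)L-D),\tag{3.6}$$
$$\max_Hr_H(L)\ge\kappa d\,Q_*((1-\varepsilon)L-D)\quad\text{if }pF(L)\le\delta.\tag{3.7}$$

By Lemma 7, whp $r_H(L)=0$ for all $H$ and all $L\le(1-\varepsilon/4)D$, and the bounds then hold in this range. We may therefore assume that $L>(1-\varepsilon/4)D$, which implies $(1+\varepsilon/2)L>D$. For the lower bounds we may also assume that $(1-\varepsilon)L>D$.

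Lemma 6 shows that $Q=Q_0,Q_*$ are superadditive on $[0,\infty)$. Together with (2.8) and $F(x)\asymp\min\{1,x^\alpha\}$, this gives
$$\kappa d\,Q(M+\varepsilon L/2)\ge\kappa d\,Q(M)+c_\varepsilon LN(L)\qquad(M\ge0).$$
It is thus enough to prove (3.5)–(3.7) with $\varepsilon/2$ in place of $\varepsilon$, and with an additive error of at most $c_\varepsilon LN(L)$.

Put $\ell=\lceil4/\varepsilon\rceil$, take $\delta$ small in terms of $\varepsilon$, and assume the conclusions of Lemmas 9 and 10. We use Lemma 3 with
$$N=2N(L),\quad m=\lceil\sqrt\delta\,N(L)\rceil,\quad\eta=\delta,\quad\Delta=D+\delta L,\quad\Delta^-=(D-\delta L)^+.$$
Then $\Delta^+\le D+C\delta^{1/4}L$ and $mL/a_-\le C\sqrt\delta\,LN(L)$, with $C$ independent of $\delta$.

By Lemma 9(a), $\Phi_{U(L)}(y)$ and $\Phi_{V(L)}(y)$ are within $\delta LN(L)$ of $\kappa dQ_0(2y)$ for all $y\le L$. So (3.5) follows from (2.5), with $y=(L-\Delta^+)/2$, and from (2.6).

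For (3.6), put $M=L-\Delta^-$, so that $M\le\min\{L,(1+\delta)L-D\}$. Take a nearly optimal admissible function $w$ for $M$. We may truncate it at $\sqrt{M^+}$ and set it to zero beyond $M$. Apply Lemma 4 to an arbitrary $H$, extend the sums to $U(L)$ and $V(L)$, and use Lemma 9(a) with $g=w^2$.

For (3.7), apply Lemma 5 to $U(L)\setminus V(L)$ and $V(L)\setminus U(L)$, with $M=(1-\varepsilon/2)L-D$. For small $\delta$,
$$M+h\le L-D-\varepsilon L/4\le L-\Delta^+.$$
Take the graphs $G_k$ of Lemma 10(c). Form $H_k$ from $G_k$ by adding the edges from $s$ to $U_k$ and from $V_k$ to $t$, and let $H=\bigcup_kH_k$. The $H_k$ meet only in $s$ and $t$, so $r_H(L)=\sum_kr_{H_k}(L)$. Apply (2.5) to $H_k$ with $y=kh$, and then use (2.7) and Lemma 9(a), (c). We obtain
$$r_H(L)\ge\kappa d\,Q_*(M)-C\ell\sqrt\delta\,LN(L)-C\ell L.$$
Since $N(L)\to\infty$, this proves (3.7) when $\delta$ is small.

It remains to invert these bounds. For $M=M_0(\rho)$ or $M=M_*(\rho)$, put
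$$L_-=\frac{D+M}{1+2\varepsilon},\qquad L_+=\frac{D+M}{1-2\varepsilon}.$$
Then $(1+\varepsilon)L_--D<M<(1-\varepsilon)L_+-D$. By (2.2), the bounds (3.5) and (3.6) give (1.4), after a change of $\varepsilon$. Likewise (3.7) gives (1.5), provided $pF(L_+)\le\delta$. This condition holds for large $n$ if $p\to0$. It also holds if $\rho\le\rho_n\to0$, because then, by (3.1),
$$pF(L_+)\le pF(4D)+F(4M_*(\rho_n))\to0.\qquad\square$$

*Proof of Theorem 1.* (i) By passing to subsequences we may assume that $d\to d_0\in[0,\infty]$. If $d_0\le1$, then whp $s$ and $t$ are not connected. If $1<d_0<\infty$, Theorem 3 applies. If $d_0=\infty$, then $D\to\infty$ by (3.1). The function $M_0$ is bounded on bounded sets, and $M_0(\rho)/M_*(\rho)\to1$ as $\rho\to\infty$. Hence
$$\sup_{\rho>0}\frac{D+M_0(\rho)}{D+M_*(\rho)}\to1,$$
and (1.4) completes the proof.

(ii) Now $d\to\infty$, and $D$ is bounded by a constant $D_1$. By passing to subsequences we may assume that $p\to0$ or that $p$ is bounded away from $0$. In the first case, Theorem 2 and Lemma 6 give, whp,
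$$\beta_n\ge\frac{D_1+(1+\delta_0)M_*(\rho_0)}{D_1+M_*(\rho_0)}-o(1).$$
In the second case $D\to0$. Choose $\rho_n\to0$ so slowly that $D/M_*(\rho_n)\to0$. The same results then give $\beta_n\ge1+\delta_0-o(1)$ whp. $\square$

## 4. Proof of Theorem 4 and some further remarks

For uniform $b$ and small $M$, the minimum in (1.3) can be found exactly.

**Lemma 11.** *If $b$ is uniform on $[0,1]$, then $Q_*(M)\le M^2/(4+\pi)$ for all $M>0$, with equality for $M\le1$.*

*Proof.* Define $R>0$ by $R^2=2M/(4+\pi)$. For $0\le\psi\le\pi/2$ put
$$x(\psi)=R^2(\psi+\sin^2\psi-\sin\psi\cos\psi),\qquad\text{so that}\quad x'(\psi)=2R^2\sin\psi\,(\sin\psi+\cos\psi).$$
Define $w(x(\psi))=R\cos\psi$, and let $w=0$ beyond $x(\pi/2)$. Note that $x(\pi/2)<M$.

The derivative with respect to $\psi$ of
$$x(\psi)+x(\psi')+R^2(\cos\psi+\cos\psi')^2$$
is $2R^2\sin\psi\,(\sin\psi-\cos\psi')$. The expression is therefore smallest at $\psi=\pi/2-\psi'$, where it equals $R^2(2+\pi/2)=M$. This verifies admissibility on $[0,x(\pi/2)]$, and it follows for larger arguments by monotonicity. The constraint holds with equality at each pair $x(\psi),x(\pi/2-\psi)$. Also
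$$2\int_0^\infty w^2\,dx=4R^4\int_0^{\pi/2}\cos^2\psi\,\sin\psi\,(\sin\psi+\cos\psi)\,d\psi=R^4\left(1+\frac\pi4\right)=\frac{M^2}{4+\pi}.$$
This proves the inequality.

The measure $w(x(\psi))x'(\psi)\,d\psi$ is invariant under $\psi\mapsto\pi/2-\psi$. If $v$ is any admissible function, we may integrate its constraint at the pairs above against this measure. The result is $\int vw\,dx\ge\int w^2\,dx$. For $M\le1$ the function $w$ is supported in $[0,1]$, so the Cauchy–Schwarz inequality gives $\int_0^1v^2\,dx\ge\int_0^1w^2\,dx$. $\square$

*Proof of Theorem 4.* The case $\gamma=0$ is Theorem 1(i). Otherwise $\lambda\sim d$ by (3.1), so $D\to1/\gamma$. If $\gamma<\infty$, then $p\to0$, and the result follows from Theorem 2.

Let $\gamma=\infty$. We have $Q_0(M)=M^2/8$ for $0\le M\le2$, and $Q_0(M)=(M-1)/2$ for $M\ge2$. By Lemma 11,
$$\frac{M_0(\rho)}{M_*(\rho)}\le\sqrt{\frac8{4+\pi}}\tag{4.1}$$
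for $\rho\le1/2$, with equality for $\rho\le1/(4+\pi)$.

We check that (4.1) also holds for $\rho\ge1/2$. For $M>1$, the function
$$w(x)=\frac{(M-\frac12-x)^+}{2\sqrt{M-1}}$$
is admissible, by the inequality $\sqrt z\le(z+M-1)/(2\sqrt{M-1})$. Hence
$$Q_*(M)\le\frac{M-1}2+\frac1{24(M-1)}.$$
Take $M=M_0(\rho)-0.1$, so that $M-1=2\rho-0.1\ge0.9$. The right side is then at most $\rho-1/20+1/21.6<\rho$. Thus $M_*(\rho)\ge M_0(\rho)-0.1\ge0.95\,M_0(\rho)$, which implies (4.1).

Since $(D+M_0)/(D+M_*)\le M_0/M_*$, the upper bound for $\beta_n$ follows from (1.4) and (4.1). For the lower bound, use (1.4) and (1.5) at $\rho=\rho_n$, where $\rho_n\to0$ so slowly that $D/\sqrt{\rho_n}\to0$. $\square$

Below the threshold more is true than Theorem 1(i): selfish routing is asymptotically as good as any routing. By (2.1), every flow of value $r$ has mean latency at least $\operatorname{dist}(s,t)+rR_n$. For $d\to d_0\in(1,\infty)$ this is at least $(1-o(1))L(G,r)$, by Lemma 7 and Theorem 3. For $d\to\infty$ with $d=o((\log n)^\alpha)$, shortcircuiting all vertices other than $s$ and $t$ gives $rR_n\ge(2-o(1))\rho$. Since $D\to\infty$, we also have $D+M_0(\rho)\le(1+o(1))(D+2\rho)$ uniformly in $\rho$. In both cases, therefore, the price of anarchy tends to $1$ in probability on the event that $s$ and $t$ are connected, uniformly in the traffic rate.

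When $p$ is bounded away from $0$ and $\rho$ is fixed, Theorem 2 gives only a lower bound for $L^*(r)$. A positive proportion of the useful neighbours of $s$ are then also useful neighbours of $t$, and such a vertex cannot be placed in two different groups. We have not determined $L^*(r)$ in that range. Theorems 1 and 4 are unaffected, since for such $p$ their lower bounds use only small $\rho$.
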